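\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[Sparse bounds for Grushin pseudo-multipliers]{A short proof of sparse bounds for Grushin pseudo-multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise sparse domination theorem of Bagchi, Basak, Garg and Ghosh for Grushin pseudo-multipliers of order $-Qa/q$, $1\le q<2$, by showing that these operators are bounded pointwise by the $L^r$ maximal function for every $r>q$. The proof needs neither their weighted $L^2$ hypothesis nor any smoothness of the symbol in the space variable.
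\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Bagchi, Basak, Garg and Ghosh \cite{BBGG2} proved pointwise sparse bounds, and from them weighted estimates, for a family of pseudo-multipliers associated to Grushin operators. The purpose of this article is to derive their theorem from an elementary maximal inequality. We begin with the Euclidean results behind the theorem and behind our proof.

\subsection{The Euclidean background}

For $1\le r<\infty$, write
\[
\av{f}{r,E}=\Big(\frac1{|E|}\int_E|f|^r\Big)^{1/r},\qquad \M_rf(x)=\sup_{B\ni x}\av{f}{r,B},
\]
where $B$ runs over balls. Throughout, $0<a<1$.

The sharp $L^p$ theory of the H\"ormander classes $S^\sigma_{1-a,\delta}(\R^n)$ is due to Fefferman \cite{Fe}. Weighted estimates were obtained through the sharp maximal function by Chanillo and Torchinsky \cite{CT} for $\sigma=-na/2$, and by Michalowski, Rule and Staubach \cite{MRS2} for $\sigma=-na$. Sparse bounds are due to Beltran and Cladek \cite{BC}; see \cite{Wa,Ya} for later work on weighted and sparse estimates. Our model is a simpler result, which concerns the rough symbols of Kenig and Staubach \cite{KS}.

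\begin{theorem}[Michalowski--Rule--Staubach \cite{MRS1,MRS2}]\label{thm:MRS}
Let $1\le r\le2$ and $\sigma<-na/r$. If $|\partial_\xi^\alpha m(x,\xi)|\lesssim_\alpha(1+|\xi|)^{\sigma-(1-a)|\alpha|}$ for all $\alpha$, then $|m(x,D)f(x)|\lesssim\M_rf(x)$.
\end{theorem}

\subsection{Grushin pseudo-multipliers}

Let $n=n_1+n_2$, write $x=(x',x'')\in\R^{n_1}\times\R^{n_2}$, and fix an integer $\varkappa\ge1$. The Grushin operator is
\[
G=G_\varkappa=-\Delta_{x'}-V(x')\Delta_{x''},\qquad V(x')=|x'|^{2\varkappa}\quad\text{or}\quad V(x')=\sum_{i=1}^{n_1}(x_i')^{2\varkappa}.
\]
From now on, balls and maximal functions refer to the control distance $d$ of $G$. We put
\[
Q=n_1+(1+\varkappa)n_2,\qquad N=Q+1.
\]

Let $(h_k)_{k\in\mathbb N}$ be an orthonormal basis of eigenfunctions of $-\Delta_{x'}+V$, with eigenvalues $\nu_k>0$. Give $\Omega=(\R^{n_2}\setminus\{0\})\times\mathbb N$ the product of Lebesgue and counting measure. For $\omega=(\lambda,k)\in\Omega$, set
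\[
e_\omega(x)=(2\pi)^{-\frac{n_2}2}e^{-i\lambda\cdot x''}|\lambda|^{\frac{n_1}{2(\varkappa+1)}}h_k\big(|\lambda|^{\frac1{\varkappa+1}}x'\big),\qquad \xi_\omega=|\lambda|^{\frac1{\varkappa+1}}\sqrt{\nu_k}.
\]
The transform $\F f(\omega)=\int f\,\overline{e_\omega}$ extends to a unitary map from $L^2(\R^n)$ onto $L^2(\Omega)$, and it turns $G$ into multiplication by $\xi_\omega^2$. The pseudo-multiplier with bounded symbol $m:\R^n\times[0,\infty)\to\mathbb C$ is
\begin{equation}\label{eq:def}
m(x,G)f(x)=\int_\Omega m(x,\xi_\omega^2)\,\F f(\omega)\,e_\omega(x)\,d\omega .
\end{equation}
It is defined initially for those $f\in L^2$ for which the integral converges absolutely. By Lemma \ref{lem:density} below, these include all $f\in C_c^\infty$.

\begin{definition}
Let $\sigma\in\R$. For a Borel function $m(x,\eta)$ which is $C^N$ in $\eta\in[0,\infty)$, put
\[
\|m\|_{(\sigma)}=\max_{0\le l\le N}\ \sup_{x,\eta}\ (1+\eta)^{-\frac\sigma2+(2-a)\frac l2}\,|\partial_\eta^lm(x,\eta)|.
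\]
\end{definition}

The class $\mathscr S^\sigma_{1-a,\delta}(G)$ of \cite{BBGG2} consists of the smooth $m$ such that
\[
|X^\Gamma\partial_\eta^lm(x,\eta)|\lesssim_{\Gamma,l}(1+\eta)^{\frac\sigma2-(2-a)\frac l2+\delta\frac{|\Gamma|}2}
\]
for all $l$ and all products $X^\Gamma$ of the fields $\partial_{x'_i}$ and $(x')^\alpha\partial_{x''_k}$, $|\alpha|=\varkappa$. Taking $\Gamma=0$, we see that $\|m\|_{(\sigma)}<\infty$ for every such symbol, whatever the value of $\delta$.

\subsection{Main results}

We first state the Grushin analogue of Theorem \ref{thm:MRS}.

\begin{theorem}\label{thm:max}
Let $1\le r\le2$, $\sigma<-Qa/r$ and $\|m\|_{(\sigma)}<\infty$. Then $m(x,G)$ has an integral kernel $K$, and for every measurable $f$ and every $x\in\R^n$,
\[
\int|K(x,y)f(y)|\,dy\lesssim\|m\|_{(\sigma)}\,\M_rf(x).
\]
\end{theorem}

We continue to write $m(x,G)$ for the integral operator with kernel $K$. On $L^p$, $r<p<\infty$, it is the unique bounded extension of \eqref{eq:def}.

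Let $\mathcal S$ be the family of dyadic cubes of $(\R^n,d)$. As in Lorist's theorem \cite{Lo}, which supplies the sparse families in \cite{BBGG2}, it is the union of finitely many adjacent dyadic systems; see Subsection \ref{sub:known} and Remark \ref{rem:grid}. A family $S\subset\mathcal S$ is \emph{$\gamma$-sparse} if there are pairwise disjoint measurable sets $E_P\subset P$, $P\in S$, with $|E_P|\ge\gamma|P|$. The associated sparse operator is
\[
\mathcal A_{r,S}f=\sum_{P\in S}\av{f}{r,P}\,\chi_P .
\]
The next two statements contain the main theorem of \cite{BBGG2} (Theorem 1.10 there) and its weighted consequence (Theorem 1.11 there).

\begin{theorem}\label{thm:sparse}
Let $1\le q<2$ and $q<r<\infty$. Let $m\in\mathscr S^{-Qa/q}_{1-a,\delta}(G)$ or, more generally, let $\|m\|_{(-Qa/q)}<\infty$. For every $f\in L^r(\R^n)$ there is a $\gamma$-sparse family $S\subset\mathcal S$ such that
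\[
|m(x,G)f(x)|\lesssim\|m\|_{(-Qa/q)}\,\mathcal A_{r,S}f(x)\qquad\text{for a.e. }x\in\R^n .
\]
Here $\gamma>0$ depends only on $G$, and the implicit constant only on $G,a,q,r$.
\end{theorem}

Compact support of $f$ is not required. For a compactly supported $f\notin L^r$ there is nothing to prove, since a rapidly increasing sequence of cubes is sparse and makes $\mathcal A_{r,S}f\equiv\infty$.

\begin{corollary}\label{cor:weights}
For $q$ and $m$ as in Theorem \ref{thm:sparse}, $m(x,G)$ is bounded on $L^p(w)$ whenever $q<p<\infty$ and $w\in A_{p/q}$. If $q<r<p$ and $w\in A_{p/r}$, its norm is at most a constant times $\|m\|_{(-Qa/q)}[w]_{A_{p/r}}^{1/(p-r)}$.
\end{corollary}

The only earlier proof of the sparse bound that we know is the one in \cite{BBGG2}. It assumes that pseudo-multipliers of order zero are bounded on certain weighted $L^2$ spaces (Standing assumption 1.7), which is verified there for $\varkappa=1$ and $\delta<1-a$. It then passes through a Hardy--Littlewood--Sobolev inequality, an $H^1$--$L^1$ estimate, complex interpolation, gradient estimates for kernels, a bound for a grand maximal truncation, and the domination principle of \cite{LO,Lo}.

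Our proof uses none of these, because the strict inequality $r>q$ lets us sum the dyadic frequency pieces in absolute value. At frequency $R$ the kernel is concentrated on a ball of radius $R^{a-1}$, which is $R^a$ wavelengths. Passing to the $L^r$ average over this ball costs $R^{Qa/r}$, while the symbol has size $R^{-Qa/q}$. The resulting series is geometric.

This scheme is that of Theorem \ref{thm:MRS}, and the tools that carry it over to $G$ are also known. Localisation by the wave equation goes back to Cheeger, Gromov and Taylor \cite{CGT}. The use of the heat kernel for Plancherel estimates is as in Duong, Ouhabaz and Sikora \cite{DOS}. The sparse bound for $\M_r$ is the usual Calder\'on--Zygmund stopping argument. Our contribution is to observe that these suffice. We prove all the kernel estimates needed, and use no lemma from \cite{BBGG1,BBGG2}.

The end-point estimate \cite[Theorem 1.9]{BBGG2} is no longer a step in the proof, but it follows quickly from the same kernel bound, again without the standing assumption. Let $H^1_G$ be the space of $f\in L^1$ with $\|f\|_{H^1_G}=\|\sup_{t>0}|e^{-tG}f|\|_1<\infty$.

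\begin{theorem}\label{thm:hardy}
If $\|m\|_{(-Qa)}<\infty$, then $m(x,G)$ extends from $H^1_G\cap L^2$ to a bounded operator from $H^1_G$ to $L^1$.
\end{theorem}

We do not treat the separate result \cite[Theorem 1.14]{BBGG2} on the joint functional calculus.

\subsection{Organisation of the paper}

\begin{itemize}
\item Section \ref{sec:prelim} lists the standard facts that we quote and introduces the kernels.
\item Section \ref{sec:kernel} proves the estimate for one dyadic piece, Proposition \ref{prop:piece}.
\item Section \ref{sec:sparse} deduces Theorems \ref{thm:max} and \ref{thm:sparse} and Corollary \ref{cor:weights}.
\item Section \ref{sec:hardy}, on which nothing else depends, proves Theorem \ref{thm:hardy}.
\end{itemize}

\noindent\textbf{Notation:} Constants in $\lesssim$ and $\sim$ may depend on $G$ and on fixed exponents, but not on points, scales or functions. For $F$ on $\R$ we write $\widehat F(u)=\int F(\xi)e^{-iu\xi}\,d\xi$.

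\section{Preliminaries and basic results}\label{sec:prelim}

\subsection{Geometry of the Grushin operator}\label{sub:known}

The control distance $d$ is a metric inducing the usual topology. We quote three facts from Robinson and Sikora \cite[Proposition 5.1, Corollary 6.6 and Proposition 4.1]{RS}. First, $|B(x,t)|\sim t^n\max\{t,|x'|\}^{\varkappa n_2}$, so that
\begin{equation}\label{eq:doubling}
|B(x,ut)|\lesssim u^Q|B(x,t)|,\qquad u\ge1,\ t>0 .
\end{equation}
Second, the kernel of $e^{-tG}$ satisfies, for some $c>0$,
\begin{equation}\label{eq:heat}
0\le p_t(x,y)\lesssim|B(x,\sqrt t)|^{-1}e^{-c\,d(x,y)^2/t}.
\end{equation}
Third, waves travel at speed at most one: for $f,g\in L^2$,
\begin{equation}\label{eq:wave}
\big(\cos(u\sqrt G)f,g\big)=0\qquad\text{if }|u|<d(\operatorname{supp}f,\operatorname{supp}g).
\end{equation}

A dyadic system is a nested sequence of countable Borel partitions of $\R^n$, indexed by $\mathbb Z$, whose members are called cubes. Each cube of generation $k$ lies between two concentric balls of radii comparable to $\vartheta^k$, for a fixed $\vartheta\in(0,1)$. By Hyt\"onen and Kairema \cite{HK} (see also \cite[Proposition 2.1]{Lo}) and the volume formula, there are dyadic systems $\mathcal S_1,\dots,\mathcal S_L$ and a constant $C_1\ge1$ with these properties, where $\mathcal S=\bigcup_i\mathcal S_i$:
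\begin{enumerate}
\item[(D1)] the parent of a cube $P$ has measure at most $C_1|P|$, and the measures of the successive ancestors of $P$ tend to infinity;
\item[(D2)] every ball $B$ is contained in some $P\in\mathcal S$ with $|P|\le C_1|B|$.
\end{enumerate}

\subsection{Kernels of spectral multipliers}

\begin{lemma}\label{lem:density}
For every $y\in\R^n$ and $R>0$,
\[
\int_\Omega(1+\xi_\omega/R)^{-N}|e_\omega(y)|^2\,d\omega\lesssim|B(y,1/R)|^{-1}.
\]
\end{lemma}

\begin{proof}
Let $g_\epsilon=\chi_{B(y,\epsilon)}/|B(y,\epsilon)|$. Since $e_\omega$ is continuous, $|\F g_\epsilon(\omega)|\to|e_\omega(y)|$ as $\epsilon\to0$. By Fatou's lemma and \eqref{eq:heat},
\[
\int_{\xi_\omega\le R}|e_\omega(y)|^2\,d\omega\lesssim\liminf_{\epsilon\to0}\big(e^{-G/R^2}g_\epsilon,g_\epsilon\big)\lesssim|B(y,1/R)|^{-1}.
\]
Using this with $2^iR$ in place of $R$, and then \eqref{eq:doubling}, we bound the integral in the statement by a constant times $\sum_{i\ge0}2^{-iN}2^{iQ}|B(y,1/R)|^{-1}$.
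\end{proof}

Let $H$ be a Borel function with $|H(\xi)|\le C(1+|\xi|)^{-N}$. By Lemma \ref{lem:density} and the Cauchy--Schwarz inequality, the integral
\begin{equation}\label{eq:KH}
K_H(x,y)=\int_\Omega H(\xi_\omega)\,e_\omega(x)\,\overline{e_\omega(y)}\,d\omega
\end{equation}
converges absolutely for all $x,y$. For every $x$ and every $f\in L^2$ we have
\begin{align}
\int K_H(x,y)f(y)\,dy&=\int_\Omega H(\xi_\omega)\,\F f(\omega)\,e_\omega(x)\,d\omega,\label{eq:rep}\\
\|K_H(x,\cdot)\|_2^2&=\int_\Omega|H(\xi_\omega)|^2|e_\omega(x)|^2\,d\omega.\label{eq:planch}
\end{align}
Indeed, Fubini's theorem gives \eqref{eq:rep} for $f\in C_c$, and the rest follows because $\F$ is unitary. The function of $x$ in \eqref{eq:rep} is a representative of $H(\sqrt G)f$.

Our multipliers will depend on $x$, so we need the following standard support property at every point $x$.

\begin{lemma}\label{lem:support}
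Let $H$ be an even Schwartz function with $\operatorname{supp}\widehat H\subset[-t/2,t/2]$. Then, for every $x$, we have $K_H(x,y)=0$ for a.e. $y\notin B(x,t)$.
\end{lemma}

\begin{proof}
Let $f\in L^2$ vanish on $B(x,t)$. By \eqref{eq:wave},
\[
H(\sqrt G)f=\frac1{2\pi}\int_{-t/2}^{t/2}\widehat H(u)\cos(u\sqrt G)f\,du
\]
vanishes a.e. on $B(x,t/4)$. The functions $\omega\mapsto H(\xi_\omega)e_\omega(z)$, $z\in\R^n$, are bounded in $L^2(\Omega)$ and pointwise continuous in $z$, hence weakly continuous in $z$. So the representative \eqref{eq:rep} is continuous, and it vanishes at $x$. As $f$ was arbitrary, the lemma follows.
\end{proof}

\section{Kernel estimates}\label{sec:kernel}

The first lemma uses only the size of the multiplier.

\begin{lemma}\label{lem:ball}
Let $1\le r\le2$, $B=B(x,t)$ and $Rt\ge1$. If $|H(\xi)|\le(1+|\xi|/R)^{-N}$, then
\[
\int_B|K_H(x,y)f(y)|\,dy\lesssim(Rt)^{Q/r}\av{f}{r,B}.
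\]
\end{lemma}

\begin{proof}
Put $D=(Rt)^Q/|B|$. For $y\in B$ we have $B\subset B(y,2t)$, so $|B(y,1/R)|^{-1}\lesssim D$ by \eqref{eq:doubling}. We apply Lemma \ref{lem:density} in \eqref{eq:planch} and, after the Cauchy--Schwarz inequality, in \eqref{eq:KH}. This gives
\[
\|K_H(x,\cdot)\|_{2}\lesssim D^{1/2},\qquad\|K_H(x,\cdot)\|_{L^\infty(B)}\lesssim D .
\]
Since $2\le r'\le\infty$, it follows that $\|K_H(x,\cdot)\|_{L^{r'}(B)}\lesssim D^{1/r'}D^{1-2/r'}=D^{1/r}$. H\"older's inequality finishes the proof.
\end{proof}

The smoothness of the multiplier enters through a Jackson-type approximation on the line.

\begin{lemma}\label{lem:approx}
Let $F\in C^N(\R)$ be even and supported in $[-2R,2R]$, and let $Rt\ge1$. There is an even Schwartz function $F_t$ with $\operatorname{supp}\widehat{F_t}\subset[-t/2,t/2]$ and
\[
|F(\xi)-F_t(\xi)|\lesssim t^{-N}\|F^{(N)}\|_\infty(1+|\xi|/R)^{-N}.
\]
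\end{lemma}

\begin{proof}
Fix an even Schwartz function $\phi$ such that $\widehat\phi$ is supported in $[-1/2,1/2]$ and equals $1$ near $0$. Set $F_t(\xi)=\int F(\xi-v/t)\phi(v)\,dv$, so that $\widehat{F_t}(u)=\widehat F(u)\widehat\phi(u/t)$.

Expand $F(\xi-v/t)$ about $\xi$ by Taylor's formula to order $N-1$. Since $\int\phi=1$ and the higher moments of $\phi$ vanish, $F_t(\xi)-F(\xi)$ is the integral of the remainder against $\phi$. The remainder is at most $|v/t|^N\|F^{(N)}\|_\infty$ in modulus. It is zero unless $|\xi|\le2R+|v|/t$, and in that case $1+|\xi|/R\le3+|v|$. Hence
\[
(1+|\xi|/R)^N|F(\xi)-F_t(\xi)|\le t^{-N}\|F^{(N)}\|_\infty\int|v|^N(3+|v|)^N|\phi(v)|\,dv.\qedhere
\]
\end{proof}

Fix an even $\psi_0\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\psi_j(\xi)=\psi_0(2^{-j}\xi)-\psi_0(2^{1-j}\xi)$ for $j\ge1$. For a symbol $m$, define
\[
K_j(x,y)=\int_\Omega m(x,\xi_\omega^2)\,\psi_j(\xi_\omega)\,e_\omega(x)\,\overline{e_\omega(y)}\,d\omega,\qquad j\ge0 .
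\]

\begin{proposition}\label{prop:piece}
Let $\sigma\in\R$, $\|m\|_{(\sigma)}\le1$ and $1\le r\le2$. For all $j\ge0$ and $x\in\R^n$, with $R=2^j$,
\begin{equation}\label{eq:piece}
\int|K_j(x,y)f(y)|\,dy\lesssim R^{\sigma+Qa/r}\sum_{k\ge0}2^{-k(N-Q/r)}\av{f}{r,B(x,2^kR^{a-1})}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$. Put $s=R^{a-1}$, so that $Rs=R^a\ge1$, and put $F(\xi)=m(x,\xi^2)\psi_j(\xi)$, so that $K_j(x,\cdot)=K_F(x,\cdot)$. For $l\le N$, the $l$-th derivative of $\xi\mapsto m(x,\xi^2)$ is a linear combination of the terms $\xi^{2i-l}(\partial_\eta^im)(x,\xi^2)$ with $l/2\le i\le l$. Each of these is $O((1+|\xi|)^{\sigma-(1-a)l})$. Also $\psi_j^{(l)}=O(R^{-l})$, and $1+|\xi|\sim R$ on the support of $\psi_j$. Thus $F$ is even, is supported in $[-2R,2R]$, and satisfies
\[
\|F\|_\infty\lesssim R^\sigma,\qquad\|F^{(N)}\|_\infty\lesssim R^\sigma s^N .
\]

Let $B_k=B(x,2^ks)$. Set $H_0=F$ and $H_k=F-F_{2^{k-1}s}$ for $k\ge1$. By Lemma \ref{lem:approx},
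\[
|H_k(\xi)|\lesssim2^{-kN}R^\sigma(1+|\xi|/R)^{-N},\qquad k\ge0 .
\]
For $k\ge1$, Lemma \ref{lem:support} shows that $K_F(x,\cdot)=K_{H_k}(x,\cdot)$ a.e. outside $B_{k-1}$. Splitting $\R^n$ into $B_0$ and the annuli $B_k\setminus B_{k-1}$, and applying Lemma \ref{lem:ball}, we get
\[
\int|K_F(x,y)f(y)|\,dy\le\sum_{k\ge0}\int_{B_k}|K_{H_k}(x,y)f(y)|\,dy\lesssim\sum_{k\ge0}2^{-kN}R^\sigma(2^kR^a)^{Q/r}\av{f}{r,B_k}.\qedhere
\]
\end{proof}

\section{Sparse domination results}\label{sec:sparse}

\subsection{Domination by the maximal function}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Every average in \eqref{eq:piece} is at most $\M_rf(x)$, and $N>Q/r$. Since $\sigma+Qa/r<0$,
\[
\sum_{j\ge0}\int|K_j(x,y)f(y)|\,dy\lesssim\|m\|_{(\sigma)}\sum_{j\ge0}2^{j(\sigma+Qa/r)}\M_rf(x)\lesssim\|m\|_{(\sigma)}\M_rf(x).
\]
The choice $f=1$ shows that $K(x,\cdot)=\sum_jK_j(x,\cdot)$ converges absolutely in $L^1$ for every $x$, and $K$ then satisfies the stated inequality.

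It remains to identify $K$ as the kernel. If $f\in L^2$ and \eqref{eq:def} converges absolutely at $x$, then \eqref{eq:rep} and dominated convergence show that \eqref{eq:def} equals $\sum_j\int K_j(x,y)f(y)\,dy$. This is $\int K(x,y)f(y)\,dy$ wherever $\M_rf(x)<\infty$, which holds almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

We include the proof of the following classical fact.

\begin{lemma}\label{lem:sparse}
Let $1\le r<\infty$ and $f\in L^r$. There is a $\frac1{2L}$-sparse family $S\subset\mathcal S$ such that $\M_rf\lesssim\mathcal A_{r,S}f$ everywhere.
\end{lemma}

\begin{proof}
Put $g=|f|^r$ and $\Lambda=2C_1$, and write $g_P$ for the mean of $g$ over $P$. For $1\le i\le L$ and $k\in\mathbb Z$, let $S_{i,k}$ consist of the maximal cubes $P\in\mathcal S_i$ with $g_P>\Lambda^k$, and let $U_{i,k}$ be their union. By (D1) and $g\in L^1$, every cube of $\mathcal S_i$ with mean greater than $\Lambda^k$ lies in one of these, and $g_P\le C_1\Lambda^k$ for $P\in S_{i,k}$. Let $S=\bigcup_{i,k}S_{i,k}$.

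Given a ball $B\ni x$ with $g_B>0$, take $P'\in\mathcal S_i$ as in (D2), and $k$ with $\Lambda^k<g_{P'}\le\Lambda^{k+1}$. Then $P'$ lies in some $P\in S_{i,k}$, and $g_B\le C_1\Lambda g_P$. This proves the domination.

For $P\in S_{i,k}$, each cube of $S_{i,k+1}$ that meets $P$ lies in $P$, so
\[
|P\cap U_{i,k+1}|\le\Lambda^{-k-1}\int_Pg\le|P|/2 .
\]
The sets $E^i_P=P\setminus U_{i,k+1}$ therefore have measure at least $|P|/2$, and for fixed $i$ they are pairwise disjoint. Together with the complement of their union, they form a countable partition of $\R^n$. Cut each cell of the common refinement of these $L$ partitions into $L$ parts of equal measure, and let $W_i$ be the union of the $i$-th parts. For each $P\in S$, choose one $i$ for which $P$ was selected, and put $E_P=E_P^i\cap W_i$. These sets are pairwise disjoint and $|E_P|\ge|P|/(2L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
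Let $r_0=\min\{r,2\}$. Then $r_0>q$, so $-Qa/q<-Qa/r_0$. Theorem \ref{thm:max} and $\M_{r_0}f\le\M_rf$ give
\begin{equation}\label{eq:final}
|m(x,G)f(x)|\lesssim\|m\|_{(-Qa/q)}\,\M_rf(x).
\end{equation}
Now apply Lemma \ref{lem:sparse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
On a space of homogeneous type, if $1<u<\infty$ and $w\in A_u$, then $\M_1$ has norm $\lesssim[w]_{A_u}^{1/(u-1)}$ on $L^u(w)$, and $w\in A_{u-\epsilon}$ for some $\epsilon>0$; see \cite{HPR}. The first fact with $u=p/r$, together with \eqref{eq:final}, gives the quantitative bound. By the second, every $w\in A_{p/q}$ belongs to $A_{p/r}$ for some $r\in(q,p)$.
\end{proof}

\begin{remark}\label{rem:grid}\normalfont
In general $\mathcal S$ cannot be replaced by a single dyadic system in Theorem \ref{thm:sparse}. Fix a cube $P$ of such a system. By connectedness and doubling, for small $\epsilon$ there is a ball $B$ of radius $\epsilon$ with $|B\cap P|\sim|B\setminus P|$. Take $f=\chi_{B\setminus P}$ and $m=(1+\eta)^{-\beta/2}$, where $\beta=Qa/q$. On $P$, only the ancestors of $P$ contribute to $\mathcal A_{r,S}f$, so $\mathcal A_{r,S}f\le C_P\,\epsilon^{n/r}$ there. On the other hand, $p_t(x,y)\gtrsim|B(x,\sqrt t)|^{-1}$ for $d(x,y)\le2\sqrt t$ (see \cite{DS}), so on $B$,
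\[
(I+G)^{-\beta/2}f\gtrsim\int_{\epsilon^2}^{2\epsilon^2}t^{\beta/2-1}e^{-tG}f\,dt\gtrsim\epsilon^\beta .
\]
If $Qa/q<n/r$, domination therefore fails as $\epsilon\to0$.
\end{remark}

\section{End-point boundedness on the Hardy space}\label{sec:hardy}

Here we quote one further result, the atomic decomposition of Song and Yan \cite[Theorem 1.3]{SY}, which applies by \eqref{eq:doubling} and \eqref{eq:heat}. Call $h$ an \emph{atom} if $h=Gb$ for some $b$ in the domain of $G$, both functions are supported in a ball $B=B(z,\rho)$, and
\[
\|h\|_2\le|B|^{-1/2},\qquad\|b\|_2\le\rho^2|B|^{-1/2}.
\]
Every $f\in H^1_G\cap L^2$ is an $L^2$-convergent sum $\sum_ic_ih_i$ with atoms $h_i$ and $\sum_i|c_i|\lesssim\|f\|_{H^1_G}$. Since $\|h_i\|_1\le1$, the sum also converges in $L^1$.

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Assume $\|m\|_{(-Qa)}\le1$, let $T_j$ be the operator with kernel $K_j$, and write $R=2^j$. By Fubini's theorem and \eqref{eq:doubling},
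\begin{equation}\label{eq:average}
\big\|\av{f}{r,B(\cdot,t)}\big\|_r\lesssim\|f\|_r,\qquad t>0 .
\end{equation}
So \eqref{eq:piece} with $r=1$ shows that each $T_j$ is bounded on $L^1$. We claim that $\sum_j\|T_jh\|_1\lesssim1$ for every atom $h=Gb$.

\medskip\noindent\textbf{Case 1 ($R\rho\le1$).} By \eqref{eq:rep}, $T_jh=\widetilde T_jb$, where $\widetilde T_j$ is the $j$-th piece of the symbol $\widetilde m(x,\eta)=\eta\,m(x,\eta)$. Since $\|\widetilde m\|_{(2-Qa)}\lesssim1$, estimates \eqref{eq:piece} and \eqref{eq:average} with $r=1$ give
\[
\|T_jh\|_1\lesssim R^2\|b\|_1\le(R\rho)^2 .
\]

\noindent\textbf{Case 2 ($R\rho>1$).} The function $\av{h}{2,B(\cdot,t)}$ vanishes outside $B(z,\rho+t)$. By the Cauchy--Schwarz inequality, \eqref{eq:average} and \eqref{eq:doubling}, its $L^1$ norm is $\lesssim(1+t/\rho)^{Q/2}$. Hence \eqref{eq:piece} with $r=2$ gives
\[
\|T_jh\|_1\lesssim R^{-Qa/2}\sum_{k\ge0}2^{-k(N-Q/2)}\big(1+2^kR^{a-1}/\rho\big)^{Q/2}\lesssim\big(R^{-a}+(R\rho)^{-1}\big)^{Q/2}.
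\]

Summing the two cases over $j$ proves the claim. The atomic decomposition now yields $\sum_j\|T_jf\|_1\lesssim\|f\|_{H^1_G}$ for $f\in H^1_G\cap L^2$. For general $f\in H^1_G$, the functions $e^{-\epsilon G}f$ lie in $L^2$, have no larger $H^1_G$ norm, and tend to $f$ in $L^1$ as $\epsilon\to0$. Fatou's lemma then gives the same bound for $f$. Thus $\sum_jT_j$ is bounded from $H^1_G$ to $L^1$. It agrees with $m(x,G)$ on $H^1_G\cap L^2$ by the proof of Theorem \ref{thm:max} with $r=2$.
\end{proof}

\end{document}
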